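\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{Integral categorification of rectangular and level three representations of $\mathfrak{sl}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\sl{\mathfrak{sl}}
\def\gl{\mathfrak{gl}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\newcommand{\head}[1]{\vspace{0.15in}\noindent{\bf #1}\par\nopagebreak\vspace{0.1in}}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $\omega_1,\dots,\omega_{n-1}$ be the fundamental weights of $\sl_n$ and $V(\Lambda)$ the irreducible representation of $U_q(\sl_n)$ with highest weight $\Lambda$. The \emph{level} of $\Lambda$ is the number of terms in its expression as a sum of fundamental weights. The weights $\ell\omega_k$ are called \emph{rectangular}.

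Huerfano and Khovanov [HK] categorified $V(2\omega_k)$ with rings built from crossingless matchings. Their theorem holds over $\Z$: indecomposable projective modules descend to the canonical basis without passing to a field. These rings were later related [BS] to the cyclotomic quiver Hecke rings $R^\Lambda$, which categorify every $V(\Lambda)$ [KaK]. Over a field of characteristic $p$ the indecomposable projective $R^\Lambda$-modules give a basis $B_p$ of $V(\Lambda)$, and $B_0$ is the canonical basis [VV], [Ro]. We call $p$ a \emph{torsion prime} of $\Lambda$ if $B_p\neq B_0$. The integral theorem of [HK] extends to $\Lambda$ precisely when $\Lambda$ has no torsion primes (Proposition~\ref{integral}).

There are no torsion primes in level two [BS], [HM], or for $n\le5$ [Mc]. Williamson [W1] found $2$-torsion for $\sl_6$, using the Kashiwara--Saito singularity [KS], and deduced from examples of Polo that every prime occurs in some rank. Much larger primes and many more examples come from [W2], [LM] and [BT]. Those constructions do not keep the level bounded.

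\vspace{0.1in}

In this paper we find the exact range of the integral theorem, both for rectangular weights and for weights of level three.

\vspace{0.1in}

I) \emph{The indecomposable projective modules over $\Z$ descend to the canonical basis of $V(\ell\omega_k)$ if and only if two of the three numbers $\ell,\ k,\ n-k$, say $x$ and $y$, satisfy}
\[ \frac1x+\frac1y>\frac12. \]
This is our main result, Proposition~\ref{main}. The case $\ell=2$ is [HK]. The minimal failures are the triple $(4,4,4)$ and the permutations of $(3,6,6)$.

\vspace{0.1in}

II) \emph{The weight $\omega_a+\omega_b+\omega_c$, with $a\ge b\ge c$, has a torsion prime if and only if}
\[ a\ge6,\quad c\ge4,\quad n-a\ge4,\quad n-c\ge6,\quad (n;a,b,c)\ne(10;6,5,4). \]
This is Proposition~\ref{level3}.

\vspace{0.1in}

III) \emph{Every prime $p$ is a torsion prime in level three, with $n=O(\log p)$.} Moreover, for fixed $k$ and $n$, either no multiple of $\omega_k$ has a torsion prime, or every prime occurs. See Proposition~\ref{primes}.

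\vspace{0.1in}

The positive results rest on a rigidity property of $\sl_3$ webs, proved in Section 3, and on McNamara's theorem about cluster monomials [Mc]. Our reduction of webs is modelled on that of Khovanov and Kuperberg [KK], who compared webs with the dual canonical basis up to twelve boundary points, and on the generalized $\tau$-invariant as used in [HRT]. The new point is that it applies to any basis with a few formal properties. It therefore treats diagrams with three rows as well as those with three columns.

The negative results are proved in Section 4. For $p=2$ the first of our two quiver examples is Williamson's. Our foams are of the kind that Robert [Rb] attaches to red graphs and evaluates, over $\mathbb Q$, by counting orientations. The smallest of them belongs to the web found in [KK] and decomposed in [MN]. Chains of that web give large $\mu$-coefficients in [GLTV].

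We do not classify the non-rectangular weights of level four and higher.

\section{Rings $R^\Lambda$ and bases $B_p$}

Draw $\Lambda$ as a Young diagram with a column of length $j$ for each summand $\omega_j$, and regard $V=V(\Lambda)$ as a representation of $\gl_n$. If there are $\ell$ columns, the weights of $V$ are sequences $\mu=(\mu_1,\dots,\mu_n)$ with $0\le\mu_i\le\ell$.

Let $R^\Lambda$ be the cyclotomic quiver Hecke ring of the quiver $1\to\dots\to n-1$, summed over all weights, and $\cC(\Lambda)$ its category of finitely generated graded modules. The ring is free of finite rank over $\Z$. For any field $\Bbbk$, the Grothendieck group of graded projective $R^\Lambda\otimes\Bbbk$-modules is the $\Z[q,q^{-1}]$-form of $V$ [KaK]. The self-dual indecomposables give the basis $B_p=B_p(\Lambda)$, where $p$ is the characteristic of $\Bbbk$. It consists of the nonzero images of a basis of $U_q^-$ which does not depend on $\Lambda$.

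By lifting of idempotents, each element of $B_p$ is a bar-invariant combination of elements of $B_0$ with coefficients in $\N[q,q^{-1}]$. Hence $B_p=B_0$ as soon as the two bases agree up to scalars at $q=1$.

\begin{prop}\label{integral}
$\Lambda$ has no torsion primes if and only if there are projectives $Q_b$ in $\cC(\Lambda)$, $b\in B_0$, such that $Q_b$ descends to $b$ and every projective is a direct sum of shifts of the $Q_b$.
\end{prop}

\emph{Proof:} If $Q_b$ descends to $b$, the graded rank of $\End(Q_b)$ lies in $1+q\N[q]$. Then $Q_b\otimes\Bbbk$ is indecomposable for every $\Bbbk$. This proves the ``if'' part.

Suppose that there are no torsion primes and that $Q_b$ exists for some $b$. For a projective $P$, consider the composition pairing of degree zero maps
\[ \Hom(Q_b\{j\},P)\times\Hom(P,Q_b\{j\})\longrightarrow\Z. \]
Over every field its rank is the coefficient of $q^jb$ in $[P]$. So its nonzero elementary divisors equal $1$, and that many copies of $Q_b\{j\}$ split off $P$ over $\Z$. The canonical basis can be ordered so that each element is a monomial in divided powers minus a combination of earlier elements. Monomials are classes of projectives over $\Z$, so splitting constructs all the $Q_b$ by induction. It also decomposes any $P$, since a projective with class $0$ is zero. $\square$

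\vspace{0.1in}

Let $\mathfrak l\subset\gl_n$ be a block diagonal Levi subalgebra and $\nu$ a dominant weight of $\mathfrak l$. Write $V^{\ge\nu}$ and $V^{>\nu}$ for the sums of the $\mathfrak l$-isotypic components with highest weights $\ge\nu$ and $>\nu$ in the dominance order of $\mathfrak l$. We use Rouquier's Jordan--H\"older theorem for 2-representations, and his description of the minimal ones, in the following form [Ro, Theorem 4.22 and Section 4.4].

\begin{prop}\label{branch}
$V^{\ge\nu}$ and $V^{>\nu}$ are spanned by subsets of $B_p$. Their quotient, with its induced basis, is a direct sum of copies of the $\mathfrak l$-module $V(\nu)$ with the basis $B_p(\nu)$.
\end{prop}

\begin{corollary}\label{mono}
A torsion prime of $\Lambda$ is also a torsion prime of the dual weight, of $\Lambda+\omega_i$, and of any diagram for $\gl_{n+j}$ obtained by lengthening each column of $\Lambda$ by at most $j$ boxes.
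\end{corollary}

\emph{Proof:} The first claim follows from the symmetry of the Dynkin diagram, and the second because both bases come from $U_q^-$. The third reduces to $j=1$. There it follows from Proposition~\ref{branch}, since restriction to $\gl_n$ is multiplicity free. $\square$

\begin{corollary}\label{moves}
Let $\Lambda=\ell\omega_k$ and $q=1$.

(a) If $\mu_i$ or $\mu_{i+1}$ is $0$ or $\ell$, then divided powers of $E_i$ and $F_i$ take elements of $B_p$ of weight $\mu$ to multiples of elements of $B_p$.

(b) The cyclic permutation matrix in $GL_n$ preserves $B_p$ up to scalars.
\end{corollary}

\emph{Proof:} In (a), the weight $(\mu_i,\mu_{i+1})$ occurs in just one $\gl_2$-type, and that type is maximal. Apply Proposition~\ref{branch}. For (b), the weight spaces with $\mu_1=j$ form an irreducible $\gl_{n-1}$-module, and so do those with $\mu_n=j$. The cyclic permutation intertwines the two. Each carries its own basis $B_p$ by Proposition~\ref{branch}, and an intertwiner is unique up to a scalar. $\square$

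\section{Webs, gaps, and coherent bases}

In this section $q=1$, and basis vectors are considered up to nonzero scalars.

Let $s$ be a cyclically ordered sequence of signs, called \emph{legs}, with $s_+$ pluses and $s_-$ minuses. Put $|s|=(s_++2s_-)/3$. Let $W_s$ be the space of $SL_3$-invariant multilinear functions with a vector argument for each plus and a covector argument for each minus.

A \emph{web} is an oriented trivalent graph in a disk, with boundary $s$, whose vertices are sources or sinks. It defines an element of $W_s$. The \emph{basis webs}, those with no closed components and no inner faces with fewer than six sides, form a basis of $W_s$ [Ku].

The space between two adjacent legs is a \emph{gap}. If the legs at a gap $g$ lie in the same component of a web, let $d_g$ be the number of vertices met in walking from one to the other along the face containing $g$. It is odd exactly when the two signs are equal. The web has a \emph{cap}, a \emph{Y} or an \emph{H} at $g$ if $d_g$ is $0$, $1$ or $2$, respectively.

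A connected basis web with $v$ vertices and $t$ legs has $f=(v-t)/2+1$ inner faces, and $3v\ge\sum d_g+6f$. Therefore
\begin{equation}\label{euler}
\sum_g(3-d_g)\ge6.
\end{equation}
A disconnected web has at least two \emph{leaves}, that is, components whose legs are consecutive. Suppose the web has no caps. Then a leaf is not an arc, and exactly one of its own gaps is not a gap of the whole web. That gap contributes at most $2$ to (\ref{euler}), so
\begin{equation}\label{leaf}
\sum_{g\ \mathrm{between\ legs\ of\ the\ leaf}}(3-d_g)\ge4.
\end{equation}

Let $W_s^g$ be the span of the basis webs with a cap or a Y at $g$. Attaching a cap or a Y gives an isomorphism of a smaller web space onto $W_s^g$, and it matches the basis webs.

If the signs at $g$ are opposite, let $s'$ be obtained by exchanging them. Attaching an H gives an isomorphism $W_s/W_s^g\to W_{s'}/W_{s'}^g$. By the square relation, it removes the H from a basis web that has one at $g$, and adds an H to any other. Its inverse is again given by attaching an H.

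A \emph{coherent system} of size $m$ is a choice of bases $\cB_s$ of $W_s$, for all $|s|\le m$, such that
\begin{itemize}
\item rotation, and attaching a cap or a Y, take basis vectors to basis vectors;
\item attaching an H matches the induced bases of $W_s/W_s^g$ and $W_{s'}/W_{s'}^g$.
\end{itemize}

Fix a nonzero vector $e$ and a nonzero covector $\xi$ with $\xi(e)=0$. For an interval $J$ of legs, possibly empty, let $K_J\subset W_s$ consist of the functions that vanish when $e$ is substituted at every plus of $J$ and $\xi$ at every minus of $J$. Equivalently, they vanish on the highest component of the tensor product over $J$. So $K_J$ does not depend on $e$ and $\xi$, and it contains $W_s^g$ for each gap $g$ inside $J$.

View covectors as bivectors and take $e=e_1$, $\xi=e_1\wedge e_2$. A nonzero value of an invariant on basis vectors uses each $e_i$ exactly $|s|$ times. Hence
\begin{equation}\label{bound}
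K_J\ne W_s\quad\Longrightarrow\quad \#J\le|s|.
\end{equation}
Likewise, if $J$ is all of $s$ and $s$ is nonempty, then $K_J=W_s$.

\begin{prop}\label{rigid}
In a coherent system, a vector $z\in\cB_s$ occurs in the expansion of exactly one basis web in each of the following cases:

(a) $|s|\le5$;

(b) $s$ has at most $12$ legs, and $z\notin W_s^g$ for some gap $g$ with opposite signs;

(c) $z\notin K_J$ for some $J$ with $|s|-\#J\le3$, provided that in this system all subspaces of the form $K_J$ are spanned by basis vectors.
\end{prop}

\emph{Proof:} Let $\theta(w,z)$ be the coefficient of $z$ in the basis web $w$ times the coefficient of $w$ in $z$. Then $\sum_w\theta(w,z)=1$. It suffices to show that $\theta(w,z)=1$ whenever $z$ occurs in $w$. There are two ways to reduce such a pair $(w,z)$.
\begin{enumerate}
\item If $w\in W_s^g$, then $z\in W_s^g$. Remove the cap or Y from both.
\item If $w$ has an H at $g$ and $z\notin W_s^g$, apply the H bijection to both. This removes the H from $w$.
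\end{enumerate}
Each step restricts the two mutually inverse transition matrices to a subspace or a quotient compatible with both bases, and then rescales. So the new $z$ occurs in the new $w$, and $\theta$ is unchanged. The number of edges of $w$ decreases and $|s|$ does not increase. If we reach the empty web, then $\theta=1$.

Otherwise we reach a pair in which $w$ has no cap and no Y, and $z\in W_s^g$ at every H of $w$. By (\ref{euler}) and (\ref{leaf}) there are at least six H's, and at least eight if $w$ is disconnected. No two of them share a leg, because no web has two caps with a common leg. So $s$ has at least six pluses and six minuses, and $|s|\ge6$. This proves (a).

In case (b), such a final pair has exactly $12$ legs and six H's, and $w$ is connected. By (\ref{euler}) the other six gaps have $d_g=3$, hence equal signs. Thus $z\in W_s^g$ at every gap with opposite signs. Step 1 was never used, since it lowers the number of legs. Step 2 cannot have come last, since it leaves $z$ outside $W_s^g$ at a gap with opposite signs. So the final pair is the original one, contrary to the hypothesis.

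In case (c), call a gap between $J$ and its complement a \emph{corner}. Call a corner \emph{special} if $w$ has a Y with two plus legs there and $J$ contains a minus. We forbid step 2 at corners and step 1 at special corners. The remaining steps preserve the hypothesis of (c), as follows.
\begin{itemize}
\item Step 1 never applies inside $J$. Inside the complement it clearly preserves the hypothesis.
\item Away from corners, attaching an H preserves the subspaces $K_J$ in both directions. They are spanned by basis vectors, so step 2 keeps $z$ outside $K_J$.
\item When a cap, or a Y with two minus legs, is removed at a corner, delete the end leg from $J$. Both $|s|$ and $\#J$ drop by one.
\item When a Y with two plus legs is removed at a corner, $J$ consists of pluses. Replace its end leg by the new minus leg. This leg receives a covector $v\wedge e$, which kills $e$, so $z$ stays outside $K_J$. Both $|s|$ and $\#J$ are unchanged.
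\end{itemize}

Suppose that we stop at a nonempty web. We claim that $w$ has at least four H's inside the complement of $J$. For empty $J$ we have already found six. Otherwise, consider the contributions $3-d_g$.

A gap inside the complement contributes at most $1$, with equality only at an H. A gap inside $J$ contributes at most $0$, and at most $-1$ where the sign changes. A corner contributes $2$ if it is special and at most $1$ otherwise. One special corner forces a sign change in $J$, and two force two sign changes. So for connected $w$ the corners and the gaps inside $J$ contribute at most $2$ in total, and the claim follows from (\ref{euler}).

For disconnected $w$ use (\ref{leaf}). A leaf with no corner between its legs cannot lie in $J$, so it supplies four H's. If there is no such leaf, two leaves contain one corner each and supply two H's each. This proves the claim.

Thus $z$ is obtained by attaching four caps, away from $J$, to a function outside $K_J$. By (\ref{bound}) we get $\#J\le|s|-4$, a contradiction. $\square$

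\begin{corollary}\label{quot}
Let $K\subset W_s$ be spanned by a subset of $\cB_s$, and suppose that Proposition~\ref{rigid} applies to all the other vectors of $\cB_s$. Then the induced basis of $W_s/K$ consists of the nonzero images of the basis webs.
\end{corollary}

\emph{Proof:} These images span $W_s/K$ and have disjoint supports in the induced basis. So each support has one element. $\square$

\section{Flags, foams, and torsion}

\head{Quiver flags}

\begin{prop}\label{flags}
Every prime $p$ is a torsion prime of $p(\omega_2+\omega_4)$ for $\sl_6$, and of $p(\omega_1+2\omega_3)$ for $\sl_7$.
\end{prop}

\emph{Proof:} We use the following standard facts.

Projective modules over quiver Hecke algebras correspond to parity complexes on spaces of representations of $1\to\dots\to n-1$; see [Ma] and [W1]. The indecomposables are labelled by orbits, that is, by direct sums of interval modules $[i,j]$. The resulting basis of $U_q^-$ is unitriangular with respect to the canonical one. Pushing forward from a variety of representations equipped with a flag of subrepresentations, of fixed dimension vectors, gives a monomial in divided powers. We let the top quotient act first on the highest weight vector.

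A semistandard tableau of shape $\Lambda$ defines an orbit, with a summand $[i,j]$ for each entry $j+1>i$ in row $i$. These are the labels that survive in $V(\Lambda)$ [CT].

Suppose that the preimage of a normal slice to an orbit is a vector bundle over the central fibre $Z$, where $Z$ is smooth, connected, and of dimension equal to the rank. Then the intersection form is the $1\times1$ matrix given by the Euler number of the bundle. Its rank over $\Bbbk$ is the multiplicity of the corresponding unshifted parity sheaf [JMW, Section 3]. So it suffices to find such a bundle with Euler number $\pm p$, at an orbit that comes from a tableau.

The slice is the space of self-extensions. Recall that $\mathrm{Ext}^1([i,j],[i',j'])$ is one-dimensional if $i<i'\le j+1\le j'$, and zero otherwise. Below each $M_i$ is a $p$-dimensional multiplicity space, and $L_i$ denotes a line in $M_i$.

\vspace{0.1in}

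For $\sl_6$ take the tableau with rows $13,\ 25,\ 4,\ 6$, each entry repeated $p$ times. Let $M_1,\dots,M_4$ belong to $[1,2],[2,4],[3,3],[4,5]$. The representation is
\[ M_1\to M_1\oplus M_2\to M_2\oplus M_3\to M_2\oplus M_4\to M_4, \]
where each arrow is the identity on common summands and zero on the rest. The slice adds arbitrary maps $\alpha:M_1\to M_2\oplus M_3$ to the second arrow and $\beta:M_2\oplus M_3\to M_4$ to the third. Take flags with dimension vectors
\[ (1,1,0,0,0),\quad(1,1,1,0,0),\quad(p,p+1,2,1,0),\quad(p,2p,2p,p+1,1). \]
The first two terms amount to lines $L_1\subset\ker\alpha$ and $L_3\subset\ker\beta$. The third must be $(M_1,\ M_1\oplus L_2,\ L_2\oplus L_3,\ L_2,\ 0)$, with $\beta L_2=0$ and $\alpha M_1\subset L_2\oplus L_3$. The fourth amounts to a line $L_4$ containing the image of $\beta$. So the preimage of the slice is the bundle
\[ \Hom(M_1/L_1,\ L_2\oplus L_3)\ \oplus\ \Hom(M_2/L_2\oplus M_3/L_3,\ L_4) \]
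over $Z=(\mathbb P^{p-1})^4$. Identify all the $M_i$. The dual of $\Hom(M_i/L_i,L_j)$ has a section vanishing transversally on the diagonal $L_i=L_j$. The four diagonals form a cycle, so the Euler number is, up to sign, the self-intersection of the diagonal of $\mathbb P^{p-1}$. This is $p$.

\vspace{0.1in}

For $\sl_7$ take the tableau with rows $125,\ 34,\ 67$, each entry repeated $p$ times. Let $M_1,\dots,M_6$ belong to $[1,1],[1,4],[2,2],[2,3],[3,5],[3,6]$. Put $X=M_3\oplus M_4$ and $Y=M_5\oplus M_6$. The representation is
\[ M_1\oplus M_2\to M_2\oplus X\to M_2\oplus M_4\oplus Y\to M_2\oplus Y\to Y\to M_6. \]
The slice adds $\alpha:M_1\to X$ to the first arrow and $\beta:M_2\oplus X\to Y$ to the second. Take flags with dimension vectors
\begin{gather*}
(1,0,0,0,0,0),\quad(1,1,0,0,0,0),\quad(p,2,p,0,0,0),\\
(p+1,3,p+1,1,0,0),\quad(2p,3p,2p+2,p+2,2,1).
\end{gather*}
The first two terms again amount to lines $L_1\subset\ker\alpha$ and $L_3\subset\ker\beta$. The third must be $(M_1,P,M_4,0,0,0)$, where $P\subset X$ is a plane containing $L_3$ and $\alpha M_1$, and $\beta P=0$. The fourth adds a line $L_2\subset\ker\beta$ at the first four vertices. The fifth amounts to a line $L_6$ and a plane $P'\subset M_5\oplus L_6$ containing the image of $\beta$. We get the bundle
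\[ \Hom(M_1/L_1,P)\oplus\Hom(M_2/L_2,P')\oplus\Hom(X/P,P') \]
over the smooth connected variety $Z$ of tuples $(L_1,L_2,L_3,P,L_6,P')$. Its rank and $\dim Z$ both equal $8(p-1)$.

Let $\sigma_{p-1}$ be the Schubert class of planes in $\C^{2p}$ that meet a fixed $p$-dimensional subspace. Forgetting $L_3$ contributes $\sigma_{p-1}$, and so does forgetting $L_6$. A surjection $X\to M_1$ gives a section of the dual of the first summand, whose zero locus maps birationally onto the planes meeting the kernel. So this summand contributes $\pm\sigma_{p-1}$, and similarly for the second. The third gives the diagonal $P=P'$, up to sign. The Euler number is therefore $\pm\sigma_{p-1}^4$. By Pieri's rule $\sigma_{p-1}^2=\sum_{j=0}^{p-1}\sigma_{2p-2-j,\,j}$, a sum of $p$ distinct self-dual classes. Hence $\sigma_{p-1}^4=p$. $\square$

\head{Foams}

We recall what we need about $\sl_3$ foams [Kh]. The bracket $\langle\Gamma\rangle\in\N[q,q^{-1}]$ of a closed web is computed by three rules: a circle gives $[3]$, a digon gives $[2]$, and a square is the sum of its two resolutions. For webs $u,w$ with $t$ legs, the foams from $u$ to $w$ modulo relations form a free abelian group $\Hom(u,w)$ of graded rank $q^t\langle\bar uw\rangle$. The bar denotes the mirror image. We use three evaluations.
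\begin{itemize}
\item The birth of a circle has degree $-2$. Followed by $j$ dots and the death of the circle, it gives $0$ for $j<2$ and $\pm1$ for $j=2$.
\item The birth of a digon has degree $-1$. Followed by $j$ dots on one side and the death of the digon, it gives $0$ for $j=0$ and $\pm\mathrm{id}$ for $j=1$.
\item Zipping two parallel strands has degree $1$. Followed by unzipping, it gives $\pm(x-x')$, where $x$ and $x'$ are dots on the two strands.
\end{itemize}

Over any field, the idempotent completion of the foam category with $s_+=s_-=k$ is equivalent to the category of projective $R^{3\omega_k}$-modules of the corresponding weight for $\sl_{2k}$. The class of a web does not depend on the field. This is proved in [MPT] over $\C$. The same proof works in general, because the categorical action on foams is defined over $\Z$ [LQR] and Rouquier's uniqueness theorem [Ro] holds over any field.

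\begin{prop}\label{foam}
Let $G$ be a plane bipartite graph obtained from a forest by successively joining two vertices with a new path of length at least $5$. Give each vertex $v$ a label $\delta(v)\in\{1,2\}$, so that the labels add up to the number of edges. Suppose that exactly $k$ vertices have label $1$ and that all of these lie on the outer face. If $G$ has exactly $p$ orientations with in-degrees $\delta$, where $p$ is prime, then $p$ is a torsion prime of $3\omega_k$ for $\sl_{2k}$.
\end{prop}

\emph{Proof:} Draw a circle around each vertex, oriented according to its side of the bipartition. Adjacent circles run parallel where they approach each other. Zipping them along every edge gives a closed web $\Gamma_G$.

Now connect each circle with label $1$ to the boundary of the disk by two adjacent legs, and reverse the short segment between the legs. The circle becomes a digon on an arc. Let $w$ be the zipped web with these legs, and $u$ the web made of the $k$ arcs alone. Births of digons and circles, followed by the zips, give a foam $f:u\to w$ of degree $\#\mathrm{edges}-\sum\delta(v)=0$.

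By the evaluations above, $\bar ff$ is $\pm\mathrm{id}$ times the coefficient of $\prod x_v^{\delta(v)}$ in $\prod_{vv'}(x_v-x_{v'})$. Indeed, any other monomial has too few dots at some vertex. The terms that contribute correspond to orientations with in-degrees $\delta$, and they have equal signs because $G$ is bipartite. So
\begin{equation}\label{ff}
\bar ff=\pm p\cdot\mathrm{id}_u.
\end{equation}

We claim that $\langle\Gamma_G\rangle$ is monic of degree $2\,\#\mathrm{vertices}-\#\mathrm{edges}=k$. For a forest the formula holds because a pendant vertex gives $[2]$ and an isolated vertex gives $[3]$. Let $\Gamma_m$ be obtained from $\Gamma$ by adding a path of length $m$. An inner vertex of the path is a square face, and resolving the first one gives
\[ \langle\Gamma_m\rangle=[2]^{m-2}\langle\Gamma\rangle+\langle\Gamma_{m-2}\rangle. \]
Here $\Gamma_0$ means $\Gamma$ with the two end circles joined by a saddle.

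The recursion ends with $\Gamma_0$ or $\Gamma_1$. This web differs from $\Gamma$ only in a disk with four legs, where the two are the two basis webs. The outside reduces to a combination of two basis webs with coefficients in $\N[q,q^{-1}]$. Each pairing of these basis webs is one of $[3]$, $[2][3]$, $[3]^2$, $[2]^2[3]$, of degree between $2$ and $4$. So the last term has degree at most $\deg\langle\Gamma\rangle+2$. For $m\ge5$ the term $[2]^{m-2}\langle\Gamma\rangle$ dominates, which proves the claim.

The closed web $\bar uw$ is $\Gamma_G$ with $k$ digons added, and brackets are symmetric in $q$ and $q^{-1}$. So $\Hom(u,w)$ has graded rank
\[ q^{2k}[2]^k\langle\Gamma_G\rangle\in1+q\N[q]. \]
As $p$ is not divisible by a square, (\ref{ff}) shows that $f$ generates the degree zero part. The graded rank of $\End(u)$ is $(1+q^2+q^4)^k$, so $[u]$ belongs to both $B_0$ and $B_p$. By (\ref{ff}), its coefficient in $[w]$ is $1$ for the first basis and $0$ for the second. $\square$

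\vspace{0.1in}

\emph{Example:} A hexagon with all labels $1$ has two such orientations. So $2$ is a torsion prime of $3\omega_6$ for $\sl_{12}$. Here $w$ is the web of [KK], with boundary $(++--)^3$.

\begin{prop}\label{graphs}
For every prime $p$ there is a graph as in Proposition~\ref{foam} with $k\le33\log_2p$.
\end{prop}

\emph{Proof:} Assume $p>2$. For a rooted tree $T$, let $N(T)$ count the functions $h:T\to\{0,1\}$ with $h(\mathrm{parent})\ge h(\mathrm{child})$. Then $N(T)=1+\prod N(T_j)$, where the $T_j$ are the branches at the root. A single node has $N=2$. Adding a new root changes $N$ to $N+1$, and adding a new root with an extra leaf changes it to $2N+1$. By induction every $N\ge2$ is realized with at most $3\log_2N$ nodes. Choose such a tree with $N(T)=p$, and let $t$ be its number of edges.

Cut a disk by $t$ disjoint chords so that the dual tree is $T$. Direct each chord with the parent face on its left. Colour the heads black and the tails white. Subdivide each of the $2t$ boundary arcs into $5$ or $6$ edges so that the resulting graph $G$ is bipartite. It is obtained from the forest of chords by adding paths of length at least $5$. Give label $2$ to the heads and label $1$ to all other vertices. Then $k\le11t\le33\log_2p$.

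Orienting the boundary counterclockwise gives an orientation with in-degrees $\delta$. The others arise by reversing the support of a circulation with values in $\{0,1\}$. An integer circulation is the boundary of a unique integer function $h$ on the inner faces. Its value on a boundary edge is $h$ of the adjacent face, and its value on a chord is $h(\mathrm{parent})-h(\mathrm{child})$. So there are $N(T)=p$ orientations. $\square$

\section{The structure of $\cC(\Lambda)$}

\head{Finite cluster type}

\begin{prop}\label{cluster}
If $\frac1k+\frac1{n-k}>\frac12$, then no multiple of $\omega_k$ has a torsion prime.
\end{prop}

\emph{Proof:} This is the argument indicated in [Mc] for $\sl_5$. The dual of $V(\ell\omega_k)$ lies in the coordinate ring of the big cell of the Grassmannian, and is spanned by part of the basis dual to that of $U^-$. This ring is the cluster algebra $\C[N(w)]$ of a Grassmannian permutation $w$, and under our hypothesis it has finite type [Sc]. Its cluster monomials then form a basis. They exhaust the dual semicanonical basis of [GLS], since in finite type each component indexing that basis has a dense orbit.

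By [Mc, Theorem 1.1], which extends [KKKO], every cluster monomial belongs to the dual $p$-canonical basis, for every $p\ge0$. So the elements of that basis which lie in $\C[N(w)]$ are the cluster monomials, whatever $p$ is. $\square$

\head{Three columns}

Let $V=V(3\omega_k)$ and $q=1$. From a weight $\mu$ form a sign sequence $s$ by deleting the entries $0,3$ and writing $+,-$ for $1,2$. Skew Howe duality identifies $V_\mu$ with $W_s$; see [MPT]. Up to signs, divided powers act as follows:
\begin{itemize}
\item exchanging $0$ or $3$ with its neighbour is the identity;
\item $(2,0)\to(1,1)$ and $(3,1)\to(2,2)$ attach a Y;
\item $(3,0)\to(2,1)$ and $(3,0)\to(1,2)$ attach a cap;
\item $(2,1)\leftrightarrow(1,2)$ attaches an H.
\end{itemize}
By Corollary~\ref{moves}(a) and Proposition~\ref{branch}, the basis that $B_p$ induces on $W_s$ depends neither on the positions of the $0$'s and $3$'s nor on $n$. These bases form a coherent system of size $k$. The conditions on caps, Y's and rotation hold by Corollary~\ref{moves}, and the condition on H's by Proposition~\ref{branch} for $\gl_2$.

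Let $J$ be an interval of legs and $\nu$ the decreasing rearrangement of its entries. Under skew Howe duality, the highest $SL_3$-component over $J$ corresponds to the $\gl_{\#J}$-type $\nu$. Thus $K_J=V_\mu\cap V^{>\nu}$, and it is spanned by basis vectors.

\begin{prop}\label{level3}
Let $n>a\ge b\ge c\ge0$ and put $\omega_0=0$. The weight $\Lambda=\omega_a+\omega_b+\omega_c$ has a torsion prime if and only if
\[ a\ge6,\quad c\ge4,\quad n-a\ge4,\quad n-c\ge6,\quad (n;a,b,c)\ne(10;6,5,4). \]
In that case $2$ is a torsion prime.
\end{prop}

\emph{Proof:} Put $t=a-c$ and consider $V(3\omega_a)$ for $\gl_{n+t}$. Its restriction to $\gl_n\times\gl_t$ is the sum of the products of representations whose diagrams are complementary in the rectangle. The complement of $\Lambda$ is $\nu=(2^{a-b},1^{b-c})$. Let $J$ be the last $t$ positions. By Proposition~\ref{branch}, the module $V(\Lambda)$ with its basis $B_p$ is the sum of the quotients $W_s/K_J$ over all weights ending in $\nu$. For these weights $|s|\le a$ and $|s|-\#J\le c$.

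Proposition~\ref{rigid} applies to all basis vectors outside $K_J$ in three situations. Part (a) applies if $a\le5$, part (b) if $(n;a,b,c)=(10;6,5,4)$, and part (c) if $c\le3$. By Corollary~\ref{quot} the basis $B_p(\Lambda)$ then consists of images of webs, and does not depend on $p$. The cases $n-c\le5$ and $n-a\le3$ follow by duality.

Conversely, take the webs $u,w$ of the hexagon example. Rotate them so that the last two legs, forming $J$, have equal signs. The web $u$ has no Y, so it survives modulo $K_J$. Its coefficient in $w$ differs for $B_0$ and $B_2$. The two choices of sign show that $2$ is a torsion prime for $(10;6,6,4)$ and for $(10;6,4,4)$.

Now assume the displayed conditions, and put $j=n-10\ge0$. Then $0\le a-6\le j$ and $0\le c-4\le j$. If $b\ge6$, then $0\le b-6\le j$. If $b\le5$, then $0\le b-4\le j$, because the case $b=5$, $j=0$ is excluded. Corollary~\ref{mono} finishes the proof. $\square$

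\head{Three rows}

\begin{prop}\label{rows}
For $m\le5$ and any $n$, the weight $m\omega_3$ has no torsion primes.
\end{prop}

\emph{Proof:} Set $q=1$ and $N=3m$. By Corollary~\ref{mono} we may assume $n\ge N$. Any weight can be carried to $(1^N,0,\dots,0)$ by injective divided powers, each applied to two entries of which one is $0$: first move the entries apart, then split them. By Corollary~\ref{moves}(a) it is enough to treat this one weight, with $n=N$.

The dual of this weight space is $W_s$ for $s=+^N$. Let $\cB$ be the basis dual to $B_p$. It is invariant under rotation by Corollary~\ref{moves}(b). Let $A_i$ be the space of functions antisymmetric in the arguments $i,i+1$, and put $\tau_i=1-(i,i+1)$. Up to scalars,
\begin{itemize}
\item[(i)] $A_i$ is spanned by a subset of $\cB$;
\item[(ii)] for $j=i\pm1$, the map $\tau_j$ matches the induced bases of $A_i/(A_i\cap A_j)$ and $A_j/(A_i\cap A_j)$.
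\end{itemize}
Indeed, $A_i$ is the annihilator of the $\gl_2$-type $(2,0)$, so (i) follows from Proposition~\ref{branch}. For (ii) apply that proposition to $\gl_3$. In the type $(2,1,0)$, the basis vectors of weight $(1,1,1)$ come in pairs $F_1F_2v$, $F_2F_1v$, by Corollary~\ref{moves}(a) or by direct computation. The operators $F_iE_i=1+(i,i+1)$ send $F_jF_iv$ to $F_iF_jv$ and double the latter. Dualizing gives (ii).

We extend $\cB$ to a coherent system of size $m$. A \emph{tripod} is a component joining three consecutive plus legs at a vertex. For $|s|\le m$, embed $W_s$ in $W_{+^N}$ by attaching a Y to each minus leg and inserting $m-|s|$ tripods. The image is an intersection of spaces $A_i$, so by (i) it inherits a basis $\cB_s$.

There are three embeddings of $W_{+^{N-3}}$ in $W_{+^N}$ that replace one given leg by four legs $1,2,3,4$. The first inserts a tripod at $1,2,3$, and the second a tripod at $2,3,4$. The third attaches a Y with two minus legs, and then a Y to each of those. Up to signs, $\tau_3$ turns the first embedding into the third, and $\tau_1$ turns the second into the third.

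Let $z\in\cB\cap A_1\cap A_2$. By (ii), $\tau_3z$ is a basis vector plus basis vectors from $A_2\cap A_3$. Since $\tau_3z\in A_1$, property (i) puts the extra terms in $A_1\cap A_2\cap A_3=0$. So $\tau_3z$ is a basis vector. The same argument applies to $\tau_1$ on $A_2\cap A_3$. Hence all three embeddings induce the same basis.

It follows that $\cB_s$ does not depend on where the tripods are inserted, and that attaching a Y with two minus legs preserves bases. For a cap, or a Y with two plus legs, this holds by construction. Attaching an H is induced by some $\tau_j$, so the condition on H's is (ii). The system is therefore coherent. By Proposition~\ref{rigid}(a) and Corollary~\ref{quot}, the basis $\cB$ is the web basis for every $p$. $\square$

\head{Rectangular weights}

\begin{prop}\label{primes}
Let $k\le n-k$. A prime $p$ is a torsion prime of $\ell\omega_k$ in each of the following cases:

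(a) $\ell\ge2p$ and $k\ge4$;

(b) $\ell\ge3p$, $k\ge3$ and $n-k\ge6$;

(c) $\ell\ge3$ and $k\ge33\log_2p$.
\end{prop}

\emph{Proof:} Lengthening columns by at most two boxes turns the weights of Proposition~\ref{flags} into $2p\,\omega_4$ for $\sl_8$ and $3p\,\omega_3$ for $\sl_9$. By Corollary~\ref{mono}, a torsion prime of $\ell\omega_k$ persists when any of $\ell$, $k$, $n-k$ increases. This gives (a) and (b). Part (c) follows in the same way from Propositions~\ref{foam} and~\ref{graphs}. $\square$

\begin{prop}\label{main}
The following conditions are equivalent.

(a) Two of the numbers $\ell,\ k,\ n-k$, say $x$ and $y$, satisfy $\frac1x+\frac1y>\frac12$.

(b) Every projective in $\cC(\ell\omega_k)$ is a direct sum of shifts of indecomposable projectives that descend to the canonical basis of $V(\ell\omega_k)$.

(c) $B_p(\ell\omega_k)$ is the canonical basis for every $p$.

(d) $B_2(\ell\omega_k)$ is the canonical basis.
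\end{prop}

\emph{Proof:} Conditions (b) and (c) are equivalent by Proposition~\ref{integral}, and (c) implies (d). By duality we may assume $k\le n-k$.

Suppose (a) holds. If it holds for the pair $k,\ n-k$, then (c) is Proposition~\ref{cluster}. Otherwise $k\ge3$ and it holds for the pair $\ell,\ k$. Then either $\ell\le2$, or $\ell=3$ and $k\le5$, or $k=3$ and $\ell\le5$. The first two cases are covered by Proposition~\ref{level3} and the third by Proposition~\ref{rows}.

Suppose (a) fails, so that $\ell,k\ge3$. If $\ell=3$, then $k\ge6$, and $2$ is a torsion prime by Proposition~\ref{level3}. If $k=3$, then $\ell\ge6$ and $n-k\ge6$, and Proposition~\ref{primes}(b) applies with $p=2$. In the remaining case $\ell,k\ge4$, and Proposition~\ref{primes}(a) applies with $p=2$. So (d) fails. $\square$

\section{References}

[BS] J.~Brundan and C.~Stroppel, Highest weight categories arising from Khovanov's diagram algebra III: category $\mathcal O$, \emph{Represent. Theory} 15 (2011).

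[BT] J.~Baine and D.~Tubbenhauer, Torsion proliferation, arXiv:2609.31781.

[CT] J.~Claxton and P.~Tingley, Young tableaux, multisegments, and PBW bases, \emph{S\'em. Lothar. Combin.} 73 (2015).

[GLS] C.~Geiss, B.~Leclerc and J.~Schr\"oer, Kac--Moody groups and cluster algebras, \emph{Adv. Math.} 228 (2011).

[GLTV] T.~Goertzen, A.~Lacabanne, D.~Tubbenhauer and P.~Vaz, Webs and exponentially large mu-coefficients, arXiv:2610.34982.

[HK] R.~S.~Huerfano and M.~Khovanov, Categorification of some level two representations of $\sl_n$, arXiv:math/0204333.

[HM] J.~Hu and A.~Mathas, Quiver Schur algebras for linear quivers, \emph{Proc. London Math. Soc.} 110 (2015).

[HRT] M.~Housley, H.~Russell and J.~Tymoczko, The Robinson--Schensted correspondence and $A_2$-web bases, arXiv:1307.6487.

[JMW] D.~Juteau, C.~Mautner and G.~Williamson, Parity sheaves, \emph{J. Amer. Math. Soc.} 27 (2014).

[KaK] S.-J.~Kang and M.~Kashiwara, Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras, \emph{Invent. Math.} 190 (2012).

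[Kh] M.~Khovanov, $\sl(3)$ link homology, \emph{Algebr. Geom. Topol.} 4 (2004).

[KK] M.~Khovanov and G.~Kuperberg, Web bases for $\sl(3)$ are not dual canonical, \emph{Pacific J. Math.} 188 (1999).

[KKKO] S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, Monoidal categorification of cluster algebras, \emph{J. Amer. Math. Soc.} 31 (2018).

[KS] M.~Kashiwara and Y.~Saito, Geometric construction of crystal bases, \emph{Duke Math. J.} 89 (1997).

[Ku] G.~Kuperberg, Spiders for rank 2 Lie algebras, \emph{Comm. Math. Phys.} 180 (1996).

[LM] M.~Lanini and P.~J.~McNamara, Singularities of Schubert varieties within a right cell, arXiv:2003.08616.

[LQR] A.~Lauda, H.~Queffelec and D.~Rose, Khovanov homology is a skew Howe 2-representation of categorified quantum $\sl_m$, \emph{Algebr. Geom. Topol.} 15 (2015).

[Ma] R.~Maksimau, Canonical basis, KLR algebras and parity sheaves, \emph{J. Algebra} 422 (2015).

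[Mc] P.~J.~McNamara, Cluster monomials are dual canonical, arXiv:2112.04109.

[MN] S.~Morrison and A.~Nieh, On Khovanov's cobordism theory for $\mathfrak{su}_3$ knot homology, \emph{J. Knot Theory Ramifications} 17 (2008).

[MPT] M.~Mackaay, W.~Pan and D.~Tubbenhauer, The $\sl_3$-web algebra, \emph{Math. Z.} 277 (2014).

[Rb] L.-H.~Robert, A characterisation of indecomposable web-modules over Khovanov--Kuperberg algebras, arXiv:1309.2793.

[Ro] R.~Rouquier, Quiver Hecke algebras and 2-Lie algebras, arXiv:1112.3619.

[Sc] J.~Scott, Grassmannians and cluster algebras, \emph{Proc. London Math. Soc.} 92 (2006).

[VV] M.~Varagnolo and E.~Vasserot, Canonical bases and KLR-algebras, \emph{J. Reine Angew. Math.} 659 (2011).

[W1] G.~Williamson, On an analogue of the James conjecture, arXiv:1212.0794.

[W2] G.~Williamson, Schubert calculus and torsion explosion, with an appendix by A.~Kontorovich, P.~J.~McNamara and G.~Williamson, \emph{J. Amer. Math. Soc.} 30 (2017).

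\end{document}
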